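\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newenvironment{claimproof}{\par\noindent\emph{Proof.} }{\hfill$\blacktriangleleft$\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{How Fair Can a Balanced Partition of Friends Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the division of $n$ agents, connected by a friendship graph, into $k$ groups of almost equal size. When all friendships have the same value, it was known that envy-freeness up to one friend can be unattainable, and that envy of order $\sqrt n$ is attainable. We improve both bounds polynomially. For every fixed $k\ge2$, we show that
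(a) there are graphs on which every partition violates envy-freeness and proportionality by $\Omega(n^{1/5})$ friends;
(b) it is NP-hard to tell graphs with a perfectly fair partition from graphs on which a violation of $n^{1/5-\varepsilon}$ is unavoidable;
(c) if $k$ is a prime power, every graph has a partition with envy $O(n^{2/5}\sqrt{\log n})$.
On $d$-degenerate graphs we obtain envy-freeness up to $O(d)$ friends for arbitrary additive utilities. These results answer questions of Deligkas et al., and (a) disproves the additive-constant form of the Bollob\'as--Scott bisection conjecture.
\end{abstract}

\section{Introduction}

You teach a large course and have to split the class into two lab groups of the same size. Students like to work with their friends, and those who see many more friends in the other group will complain. You know that you cannot always please everyone, so you settle for a modest promise: nobody would gain more than ten friends by changing groups. Can you keep this promise in every class? If not, how large must the number be?

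Li, Micha, Nikolov, and Shah~\cite{LMNS} formalized this problem. The agents are the vertices of a \emph{friendship graph}, and they have to be divided into $k$ parts whose sizes differ by at most one. A partition is EF$r$ if no agent gains more than $r$ friends by taking the place of another agent. Li et al.\ proved that EF1 partitions may fail to exist, and that $r=O(\sqrt{(n/k)\log k})$ is always achievable.

Deligkas, Eiben, Ioannidis, Knop, and Schierreich~\cite{DEIKS} allowed friendships of different values and studied six fairness notions: EF, EFX$_0$, EFX, EF1, PROP, and MMS. They proved that forests always admit a partition that is EFX and MMS, and that all six notions are intractable in general, already for two parts. Their reductions for two parts rely on large numerical utilities. They left open whether this hardness persists for binary utilities, which other graph classes behave well, and whether PROP1 partitions, or EF$r$ partitions for some constant $r\ge2$, always exist.

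\subsection{Our Contribution}

Our results are of three kinds.
\begin{enumerate}[label=(\alph*)]
\item \emph{Non-existence.} For every fixed $k\ge2$, there are instances with binary utilities that have no EF$r$ and no PROP$r$ partition for $r=\Omega(n^{1/5})$ (Theorem~\ref{thm:lower}). In particular, no constant relaxation is always achievable.
\item \emph{Hardness.} For every fixed $k\ge2$, all six notions are NP-complete with binary utilities. Moreover, it is NP-hard to distinguish instances in which all six can be met at once from instances with no EF$r$ and no PROP$r$ partition for $r=\lfloor n^{1/5-\varepsilon}\rfloor$ (Theorem~\ref{thm:hard}).
\item \emph{Existence.} If $k$ is a prime power, every graph with binary utilities has an EF$r$ partition with $r=O(n^{2/5}\sqrt{k\log n})$ (Theorem~\ref{thm:upper}). For proportionality, the same bound holds for all $k$ (Corollary~\ref{cor:prop}).
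\end{enumerate}

For two parts, the worst-case envy is therefore between $\Omega(n^{1/5})$ and $O(n^{2/5}\sqrt{\log n})$; we do not determine the exact exponent. The upper bound extends to symmetric utilities of bounded value, and it fails without symmetry (Proposition~\ref{prop:asym}).

In Section~\ref{sec:trees}, we give a guarantee for graphs more general than forests. With additive utilities, every $d$-degenerate graph has an EF$(17d+16)$ partition that can be found in polynomial time (Theorem~\ref{thm:sparse}). Section~\ref{sec:bisect} translates our bounds to graph bisections.

\subsection{Related Work}

In \emph{fair partitioning of friends}, Agarwal et al.~\cite{AARN} studied grids and obtained envy at most $\max\{\Delta-2,2\}$ for two parts, where $\Delta$ is the maximum degree. Shah and Viswanathan~\cite{SV} proved the bound $O(\sqrt{(\Delta/k)\log(k\Delta)}+\log(k\Delta))$, together with an approximate core guarantee. To our knowledge, $O(\sqrt n)$ remained the best bound for general graphs and fixed $k$, and EF2 had not been ruled out. The bounds of~\cite{LMNS,SV} are obtained by splitting every neighborhood almost evenly, which in general forces an error of order $\sqrt n$. We get below this by letting agents have many more friends in their own part than elsewhere.

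In \emph{graph theory}, Bollob\'as and Scott~\cite{BS} conjectured that every graph has a bisection in which each vertex $v$ has at least $(\deg(v)-1)/2$ neighbors on the other side. Ji, Ma, Yan, and Yu~\cite{JMYY} refuted this with complete tripartite graphs, and conjectured that $(\deg(v)-c)/2$ is achievable for an absolute constant $c$. Ma and Wu~\cite{MW} proved the bound $(1/4-o(1))\deg(v)$ and describe the additive-constant version as open. Our construction reuses an observation from~\cite{JMYY}: if vertices with the same neighborhood lie on both sides, then that neighborhood is split almost evenly.

From \emph{discrepancy theory}, we borrow the amplification of a hard splitting problem by a Hadamard matrix, due to Charikar, Newman, and Nikolov~\cite{CNN}. Theorem~\ref{thm:sparse} combines the Beck--Fiala method~\cite{BF,DS} with the separate treatment of highly valued items by Manurangsi and Suksompong~\cite{MS}.

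Finally, \emph{equivariant topology} is an established tool in fair division; see~\cite{DlT} for a recent use with balanced bundles. The proof of Theorem~\ref{thm:upper} is modeled on the min-max principle of Lusternik and Schnirelmann. Its rounding step is a parametrized variant of partial-coloring walks such as that of Lovett and Meka~\cite{LM}.

\section{Preliminaries}

We follow the model of~\cite{DEIKS}. There is a set $A$ of $n$ agents and an undirected friendship graph $G=(A,E)$. The set of friends of $a$ is $F(a)$, and $\deg(a)=|F(a)|$. Agent $a$ has a utility $u_a(b)>0$ for each $b\in F(a)$ and utility $0$ for every other agent. Utilities are additive: $u_a(S)=\sum_{b\in S}u_a(b)$. They are \emph{symmetric} if $u_a(b)=u_b(a)$ for all $a,b$, and \emph{binary} if all values are $0$ or $1$. Binary utilities are symmetric.

Let $2\le k\le n$ and $[k]=\{1,\dots,k\}$. Unless stated otherwise, a \emph{partition} $\pi=(\pi_1,\dots,\pi_k)$ of $A$ is balanced, that is, each part has $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ agents. The part containing $a$ is $\pi(a)$. A \emph{fractional partition} is a nonnegative $n\times k$ matrix whose rows sum to $1$; it need not be balanced. The set of fractional partitions is $\Q$.

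We write $x_+=\max\{x,0\}$. Vectors and $n\times k$ matrices carry the Euclidean inner product and norm.

\subsection{Topological and Probabilistic Tools}

Let $k=p^e$ be a prime power, and identify $[k]$ with the group $\Gamma=(\mathbb Z_p)^e$. The group acts on $\R^k$, and on matrices with $k$ columns, by translating the column index. A map $f$ is \emph{equivariant} if $f(\gamma x)=\gamma f(x)$ for all $\gamma\in\Gamma$. Let $\R^k_0$ be the space of vectors in $\R^k$ whose coordinates sum to zero.

Let $E_N$ be the set of nonnegative $(N+1)\times k$ matrices that have total sum $1$ and at most one nonzero entry in each row. This is the join of $N+1$ copies of $\Gamma$, a finite union of $N$-dimensional simplices. For $k=2$ it is a sphere, and the next statement is the Borsuk--Ulam theorem.

\begin{fact}[\"Ozaydin; Volovikov~\cite{Vol}; Sarkaria~\cite{Sar}]\label{fact:BU}
If $k$ is a prime power and $N\ge m(k-1)$, then every continuous equivariant map $E_N\to(\R^k_0)^m$ has a zero.
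\end{fact}

The second tool is dependent rounding, together with the Chernoff bounds for negatively correlated variables.

\begin{fact}[\cite{GKPS,PS}]\label{fact:DR}
For every $X\in\Q$ there is a random $0/1$ matrix $X^*\in\Q$ with expectation $X$ such that each column sum of $X^*$ is the floor or the ceiling of that of $X$, and the following holds. Let $i\in[k]$ and $w\in[0,1]^A$, and let $\xi$ be $\sum_b w_bX^*_{bi}$ or $\sum_b w_b(1-X^*_{bi})$. For every $\lambda\ge1$, we have $|\xi-\mathbb E\xi|=O(\sqrt{\lambda\,\mathbb E\xi}+\lambda)$ with probability at least $1-2e^{-\lambda}$.
\end{fact}

\section{Fairness Concepts}

We work with one relaxation of envy-freeness and one of proportionality.

\begin{definition}[EF$r$]
A partition $\pi$ is \emph{EF$r$} if for all agents $a,b$ there is a set $D$ of at most $r$ agents such that $u_a(\pi(a))\ge u_a(\pi(b)\setminus(D\cup\{b\}))$.
\end{definition}

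\begin{definition}[PROP$r$]
A partition $\pi$ is \emph{PROP$r$} if for every agent $a$ there is a set $D$ of at most $r$ agents such that $u_a(\pi(a)\cup D)\ge u_a(A)/k$.
\end{definition}

The notions EF and PROP are the cases $r=0$. The notions EFX$_0$ and EFX require the EF1 inequality for $D=\{c\}$, for every agent $c$ and for every friend $c$ of $a$ in $\pi(b)\setminus\{b\}$, respectively. Finally, MMS requires $u_a(\pi(a))\ge\max_{\pi'}\min_i u_a(\pi'_i)$, where $\pi'$ ranges over all partitions. We call a partition \emph{perfect} if every agent values all parts equally. A perfect partition satisfies all these notions.

\begin{observation}\label{obs:rel}
With binary utilities, a partition is PROP$r$ if and only if $u_a(\pi(a))\ge\deg(a)/k-r$ for every $a$. Every EF$r$ partition is PROP$(r+1)$, and each of EF, EFX$_0$, EFX, EF1, PROP, and MMS implies PROP$2$.
\end{observation}
\begin{proof}
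The first statement is immediate. In an EF$r$ partition, $u_a(\pi(a))\ge u_a(\pi_i)-r-1$ for every $i$, and we average over $i$. The four envy-based notions imply EF1, and the MMS threshold of $a$ equals $\lfloor\deg(a)/k\rfloor$.
\end{proof}

\subsection{Non-Existence of Almost Fair Partitions}

A set system is \emph{$k$-splittable} if its elements can be colored with $k$ colors so that, within each set, all colors appear equally often. The \emph{size} of a set system is the number of elements plus the number of sets. The following construction yields both of our negative results.

\begin{lemma}\label{lem:main}
Given $k\ge2$, $r\ge1$, and a set system $\mathcal T$ of size $s$ with at least one set, we can construct in time polynomial in $k$, $r$, and $s$ an instance with binary utilities, $O(k^7s^4r^5)$ agents, and treewidth $O(k^4s^2r^3)$ such that
\begin{enumerate}[label=(\roman*)]
\item if $\mathcal T$ is $k$-splittable, then there is a perfect partition, and
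\item if $\mathcal T$ is not $k$-splittable, then there is no PROP$r$ partition.
\end{enumerate}
\end{lemma}

The construction uses large blocks of agents with identical friends. A block that meets every part forces its neighborhood to be split almost evenly, and this in turn forces the next block to meet every part. Balancedness starts this chain. Along the chain, the blocks have to compensate for the choices of certain element-agents, and so these agents end up separated from many of their friends.

\begin{proof}
Let $\mathcal T$ have ground set $U$ and sets $T_1,\dots,T_m$. Put $\rho=kr$, and let $t=2^h$ satisfy $32\rho^2s<t\le64\rho^2s$. Let $H=\mathbb F_2^h\setminus\{0\}$. The \emph{element-agents} are $Z=U\times H$. For $\ell\in[m]$ and $y\in H$, define
\[
S_{\ell,y}=T_\ell\times\{x\in H: x\cdot y=1\}.
\]
Enumerate these sets as $S_1,\dots,S_J$. Note that $J+|Z|=s(t-1)$.

Let $L=k\bigl((4J+3)\rho+|Z|\bigr)$. We add \emph{path blocks} $B_0,\dots,B_{4J}$ and a \emph{pivot block} $P$, each with $L$ agents. Let $n_0$ be the number of agents created so far. We add a \emph{reservoir block} $R$ that brings the total to $n=k(n_0+1)$. For $q\in[J]$, let
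\[
Q_q=B_{4q-3}\cup B_{4q-2}\cup B_{4q-1}\cup B_{4q}.
\]
The edges of $G$ are all pairs
\begin{itemize}
\item between $B_{j-1}$ and $B_j$, for $j\in[4J]$,
\item between $S_q$ and $Q_q$, for $q\in[J]$, and
\item between $P$ and $A\setminus(P\cup B_0)$.
\end{itemize}
All agents of a block $B$ have the same set of friends, which we denote by $F(B)$.

We have $L=O(k\rho^3s^2)$ and $n=O(kJL)=O(k^7s^4r^5)$. The bags $P\cup Z\cup B_{j-1}\cup B_j$ for $j\in[4J]$, followed by the bags $P\cup\{a\}$ for $a\in R$, form a path decomposition of width $O(L)$.

For a partition $\pi$ and $S\subseteq A$, define $\sigma(S)\in\R^k_0$ by
\[
\sigma_i(S)=|S\cap\pi_i|-|S|/k .
\]
The map $\sigma$ is additive over disjoint sets, $\|\sigma(S)\|\le|S|$, and $\sigma(A)=0$.

For (i), color every copy $U\times\{x\}$ by a splitting of $\mathcal T$. Divide $P$ and each $B_j$ evenly, and use $R$ to fill each part up to size $n_0+1$. Then $\sigma$ vanishes on $A$, on $P$, on every $B_j$, and on every $S_q$. Hence it vanishes on every set $F(a)$, and the partition is perfect.

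For (ii), suppose that $\mathcal T$ is not $k$-splittable and that $\pi$ is PROP$r$. By Observation~\ref{obs:rel},
\begin{equation}\label{eq:prop}
\sigma_i(F(a))\ge-r\qquad\text{whenever }a\in\pi_i .
\end{equation}
Call a block \emph{spread} if it meets every part.

\begin{claim}\label{cl:spread}
If a block $B$ is spread, then $\|\sigma(F(B))\|\le\rho$. If $\|\sigma(B)\|<|B|/k$, then $B$ is spread.
\end{claim}
\begin{claimproof}
Let $B$ be spread and $v=\sigma(F(B))$. By~\eqref{eq:prop}, the vector $v+r\mathbf 1$ is nonnegative, and its coordinates sum to $kr$. As $v$ is orthogonal to $\mathbf 1$, we get $\|v\|\le\|v+r\mathbf 1\|\le kr$. For the second statement, if $B$ misses $\pi_i$, then $\sigma_i(B)=-|B|/k$.
\end{claimproof}

\begin{claim}\label{cl:chain}
We have $\|\sigma(P)\|\le\rho$, and every path block is spread.
\end{claim}
\begin{claimproof}
Let $b_j=\sigma(B_j)+\sigma(S_q)$ if $j\in\{4q-2,4q-1\}$ for some $q$, and let $b_j=\sigma(B_j)$ otherwise. For $1\le j<4J$, the set $F(B_j)$ is the disjoint union of $P$, $B_{j-1}$, $B_{j+1}$, and $S_{\lceil j/4\rceil}$. Exactly one of $b_{j-1}$ and $b_{j+1}$ includes an extra term, and that term is $\sigma(S_{\lceil j/4\rceil})$. Thus
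\begin{equation}\label{eq:rec}
\sigma(F(B_j))=\sigma(P)+b_{j-1}+b_{j+1}.
\end{equation}
We show that $\|b_j\|\le(j+2)\rho$ for all $j$. This bound implies $\|\sigma(B_j)\|\le(4J+2)\rho+|Z|<L/k$, so that $B_j$ is spread by Claim~\ref{cl:spread}.

Each part has $n_0+1$ agents, so $R$ is spread. Since $F(R)=P$, we get $\|\sigma(P)\|\le\rho$, and so $P$ is spread. Since $\sigma(F(P))=-\sigma(P)-b_0$, we get $\|b_0\|\le2\rho$, and so $B_0$ is spread. Since $F(B_0)=B_1$, we get $\|b_1\|\le\rho$. Finally, if the bound holds up to some $j$ with $1\le j<4J$, then $B_j$ is spread, and~\eqref{eq:rec} gives $\|b_{j+1}\|\le2\rho+\|b_{j-1}\|\le(j+3)\rho$.
\end{claimproof}

\begin{claim}\label{cl:small}
We have $\sum_q\|\sigma(S_q)\|^2\le4\rho^2s(t-1)$.
\end{claim}
\begin{claimproof}
By the construction,
\[
\sigma(F(B_{4q-2}))+\sigma(F(B_{4q-1}))=\sigma(Q_q)+2\sigma(S_q)+2\sigma(P).
\]
The previous two claims give $\|\sigma(Q_q)+2\sigma(S_q)\|\le4\rho$. Consequently,
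\[
\ip{\sigma(S_q)}{\sigma(Q_q)}\le-2\|\sigma(S_q)\|^2+4\rho\|\sigma(S_q)\|\le4\rho^2-\|\sigma(S_q)\|^2 .
\]
For $z\in Z$, the set $F(z)$ is the disjoint union of $P$ and the sets $Q_q$ with $z\in S_q$. We sum~\eqref{eq:prop} over $Z$, and use that the coordinates of $\sigma(Q_q)$ sum to zero:
\[
-r|Z|\le\rho|Z|+\sum_q\sum_i|S_q\cap\pi_i|\,\sigma_i(Q_q)=\rho|Z|+\sum_q\ip{\sigma(S_q)}{\sigma(Q_q)} .
\]
Hence $\sum_q\|\sigma(S_q)\|^2\le4\rho^2J+2\rho|Z|\le4\rho^2s(t-1)$.
\end{claimproof}

It remains to bound the same sum from below. Write $v_{\ell,x}=\sigma(T_\ell\times\{x\})$. For $x\in H$, exactly $t/2$ vectors $y$ satisfy $x\cdot y=1$. For distinct $x,x'\in H$, exactly $t/4$ vectors $y$ satisfy $x\cdot y=x'\cdot y=1$. Therefore
\[
\sum_{y\in H}\|\sigma(S_{\ell,y})\|^2=\frac t4\sum_{x\in H}\|v_{\ell,x}\|^2+\frac t4\Bigl\|\sum_{x\in H}v_{\ell,x}\Bigr\|^2 .
\]
As $\mathcal T$ is not $k$-splittable, for every $x$ there is an $\ell$ with $v_{\ell,x}\ne0$. Two coordinates of this vector differ by at least $1$, so its squared norm is at least $1/2$. Summing over $\ell$ gives
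\[
\sum_q\|\sigma(S_q)\|^2\ge t(t-1)/8>4\rho^2s(t-1),
\]
which contradicts Claim~\ref{cl:small}.
\end{proof}

\begin{theorem}\label{thm:lower}
For all $k\ge2$ and $r\ge1$, there is an instance with binary utilities, $O(k^7r^5)$ agents, and treewidth $O(k^4r^3)$ that has no EF$r$ partition and no PROP$r$ partition.
\end{theorem}
\begin{proof}
The system consisting of a single one-element set is not $k$-splittable. Apply Lemma~\ref{lem:main} to it with $r+1$ in place of $r$, and use Observation~\ref{obs:rel}.
\end{proof}

\section{Computational Complexity}

With binary utilities, the hardness results of~\cite{DEIKS} cover EF, EFX$_0$, and PROP when $k$ is part of the input. We now cover all six notions for every fixed $k$, with a polynomial gap. Unlike the weighted instances of~\cite{DEIKS}, ours have a large vertex cover number. This cannot be avoided unless $\mathrm P=\mathrm{NP}$, since the binary case is fixed-parameter tractable for that parameter~\cite{DEIKS}.

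\begin{theorem}\label{thm:hard}
Fix $k\ge2$ and $0<\varepsilon<1/5$. With binary utilities, it is NP-hard to distinguish instances that have a perfect partition from instances that have no EF$r$ and no PROP$r$ partition for $r=\lfloor n^{1/5-\varepsilon}\rfloor$. Moreover, deciding the existence of a fair partition is NP-complete for each of EF, EFX$_0$, EFX, EF1, PROP, and MMS, and for EF$r$ and PROP$r$ with any fixed $r$.
\end{theorem}
\begin{proof}
We first note that $k$-splittability is NP-hard. For $k=2$, take an instance of $2$-coloring of $3$-uniform hypergraphs, which is NP-complete~\cite{GJ}, and add a private element to every triple. The resulting set can be split evenly exactly when the triple is not monochromatic. For $k\ge3$, take an instance of graph $k$-coloring and add $k-2$ private elements to every edge.

Given such a system of size $s$, apply Lemma~\ref{lem:main} with $s^c$ in place of $r$, where $c=\lceil1/\varepsilon\rceil$. The construction takes polynomial time, and $n=O(s^{4+5c})$. Hence $n^{1/5-\varepsilon}=O(s^{c-4})$, which is at most $s^c-1$ for large $s$. The first statement now follows from Observation~\ref{obs:rel}.

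For the second statement, apply the lemma with a sufficiently large constant in place of $r$. All the notions can be verified in polynomial time when utilities are binary, so the problems belong to NP.
\end{proof}

\section{General Friendship Graphs}

We now show that the envy can be kept well below $\sqrt n$.

\begin{theorem}\label{thm:upper}
Let $k$ be a prime power, and let the utilities be symmetric with values in $[0,1]$. Then there is a partition $\pi$ such that
\[
u_a(\pi_i)\le u_a(\pi(a))+O\bigl(n^{2/5}\sqrt{k\log n}\bigr)\qquad\text{for all }a\in A\text{ and }i\in[k],
\]
where the implied constant is absolute. In particular, with binary utilities there is an EF$r$ partition with $r=O(n^{2/5}\sqrt{k\log n})$.
\end{theorem}

The idea is to run $T$ steps of local search on a whole family of fractional partitions at once. For fixed $k$, each step either reaches an almost envy-free point or increases a potential by $\Omega(T)$. Fact~\ref{fact:BU} selects one trajectory that is balanced after every step and ends orthogonal to the top $T$ eigenvectors of the utility matrix. Along it, the potential can grow by only about $n^2/\sqrt T$, so for $T\approx n^{4/5}$ some step must reach an almost envy-free point. Between the steps, we keep the family close enough to integral that this point can be rounded with an error of about $\sqrt T$.

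Let $W=(u_a(b))_{a,b\in A}$, a symmetric matrix with zero diagonal. Set
\[
T=\lceil n^{4/5}\rceil,\qquad N=2T(k-1),\qquad s=2(N+3),\qquad \eta=4\sqrt{kT},\qquad C=2\eta .
\]
Then $T\le n$, $s\le5kT$, and $\eta\ge\sqrt{2s}+1$. Let $M=W+\eta I$, and let $\|M\|$ be its operator norm. For $X\in\Q$, define the \emph{potential}, the \emph{variance}, and the \emph{regrets} by
\begin{gather*}
\Phi(X)=\tfrac12\ip{X}{MX},\qquad \var(X)=n-\|X\|^2=\sum_{a,i}X_{ai}(1-X_{ai}),\\
\reg_{ai}(X)=\max_j\,(WX)_{aj}-(WX)_{ai}.
\end{gather*}
A \emph{family} is a Lipschitz equivariant map $E_N\to\Q$.

\subsection{Rounding a Family}

\begin{lemma}\label{lem:round}
For every family $X$ there is a family $X'$ such that $\Phi(X'(\theta))\ge\Phi(X(\theta))-1$ and $\var(X'(\theta))\le s+3$ for all $\theta\in E_N$.
\end{lemma}
\begin{proof}
Set
\[
\epsilon=\frac1{2k^2n^2},\qquad\beta=\frac{\epsilon}{4\|M\|},\qquad\ell=\Bigl\lceil\frac{2n}\beta\Bigr\rceil,\qquad\tau=\frac1\ell,\qquad K=\frac{\|M\|}{\tau^2}.
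\]
Note that $\tau\le\beta/4\le1/2$. We describe one small modification of the family, which we then repeat $\ell$ times.

For $X\in\Q$ with rows $X_a$, let $D_X$ be the linear operator on $n\times k$ matrices that acts on row $a$ by
\[
(D_XZ)_{ai}=X_{ai}\bigl(Z_{ai}-\ip{X_a}{Z_a}\bigr).
\]
Its block for row $a$ is a covariance matrix. This block is positive semidefinite, has trace $1-\|X_a\|^2<1$, and has range in $\R^k_0$. If $\|Z\|\le1/2$, then $(D_XZ)_{ai}\ge-X_{ai}$, and so $X+D_XZ\in\Q$.

Let $B_X$ be the symmetric operator with quadratic form
\[
\ip{Z}{B_XZ}=\ip{Y}{MY}-K\ip{Y}{MX}^2-K\ip{Y}{X}^2,\qquad\text{where }Y=D_XZ .
\]
Let $P_X$ be the positive part of $B_X-\epsilon I$, obtained by replacing the negative eigenvalues by zero. The operator $B_X$ is polynomial in $X$, and taking the positive part is the metric projection onto a convex cone. Hence $P_X$ is Lipschitz in $X$. Also, $P_{\gamma X}(\gamma Z)=\gamma P_XZ$ for $\gamma\in\Gamma$.

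\begin{claim}\label{cl:rank}
If $\var(X)\ge s+1$, then $P_X$ has at least $N+1$ eigenvalues that are at least $\epsilon$.
\end{claim}
\begin{claimproof}
The traces of the blocks of $D_X$ are below $1$ and sum to $\var(X)$. Hence there is a set $A'$ of $s$ agents whose blocks have trace at least $1/n$. For $a\in A'$, choose a unit eigenvector $v_a$ of its block with eigenvalue at least $1/(kn)$. Let $\mathcal V$ be the $s$-dimensional space of matrices whose row $a$ is a multiple of $v_a$ for $a\in A'$, and is zero otherwise. The operator $D_X$ maps $\mathcal V$ onto itself, and $\|D_XZ\|^2\ge2\epsilon\|Z\|^2$ for $Z\in\mathcal V$.

On $\mathcal V$, the form $\ip{Y}{WY}$ has the $s\times s$ matrix $(W_{ab}\ip{v_a}{v_b})_{a,b\in A'}$. The squares of its eigenvalues sum to at most $s^2$, so at most $s/2$ eigenvalues are below $-\sqrt{2s}$. Since $\eta\ge\sqrt{2s}+1$, we have $\ip{Y}{MY}\ge\|Y\|^2$ on a subspace of $\mathcal V$ of dimension $s/2=N+3$. Impose $\ip{Y}{MX}=\ip{Y}{X}=0$, and take the preimage under $D_X$ in $\mathcal V$. This gives a space of dimension at least $N+1$ on which $\ip{Z}{B_XZ}\ge2\epsilon\|Z\|^2$. The claim follows from the Courant--Fischer theorem.
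\end{claimproof}

Now let $X$ be a family, and let $E'=\{\theta\in E_N:\var(X(\theta))\ge s+1\}$. This set is compact. If it is empty, we are done.

\begin{claim}\label{cl:generic}
There is a Lipschitz equivariant map $g\colon E_N\to\R^{n\times k}$ such that $h(\theta)=P_{X(\theta)}\,g(\theta)$ has no zero in $E'$.
\end{claim}
\begin{claimproof}
Take independent standard Gaussian $n\times k$ matrices $G_1,\dots,G_{N+1}$, and put
\[
g(\theta)=\sum_{j=1}^{N+1}\sum_{\gamma\in\Gamma}\theta_{j\gamma}\,\gamma G_j .
\]
This map is linear and equivariant. Each row of $\theta$ has at most one nonzero entry, so $g(\theta)$ is a centered Gaussian with covariance $\|\theta\|^2I$, where $\|\theta\|^2\ge1/(N+1)$. By Claim~\ref{cl:rank},
\[
\Pr[\,\|h(\theta)\|\le\delta\,]=O(\delta^{N+1})\qquad\text{as }\delta\to0,
\]
uniformly over $\theta\in E'$. The implied constants in this claim may depend on everything except $\delta$ and $\theta$.

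Fix $\Lambda>0$ and consider the event that $\|G_j\|\le\Lambda$ for all $j$. On this event, the Lipschitz constant of $h$ has a deterministic bound. The set $E'$ contains a $\delta$-net of size $O(\delta^{-N})$, and a zero of $h$ in $E'$ forces $\|h\|=O(\delta)$ at a point of the net. By the union bound, the probability that the event occurs and $h$ has a zero in $E'$ is $O(\delta)$. Letting $\delta\to0$ and then $\Lambda\to\infty$ shows that almost every choice works.
\end{claimproof}

Let $\mu=\min_{E'}\|h\|>0$. Suppressing the argument $\theta$, define
\[
Z=\min\{1,(\var(X)-s-1)_+\}\cdot\frac{h}{2\max\{\|h\|,\mu\}},\qquad Y=D_XZ .
\]
Both maps are Lipschitz and equivariant, and $\|Y\|\le\|Z\|\le1/2$. Thus $X+Y$ is a family. As $Z$ lies in the range of $P_X$, we have $\ip{Z}{B_XZ}\ge\epsilon\|Z\|^2$, and therefore
\[
\|M\|\,\|Y\|^2\ \ge\ \ip{Y}{MY}\ \ge\ \epsilon\|Z\|^2+K\ip{Y}{MX}^2+K\ip{Y}{X}^2 .
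\]
It follows that $\ip{Y}{MY}\ge0$, $|\ip{Y}{MX}|\le\tau$, and $|\ip{Y}{X}|\le\tau$. Hence
\[
\Phi(X+Y)\ge\Phi(X)-\tau,\qquad\var(X+Y)\le\var(X)+2\tau-\|Y\|^2 .
\]
If $\var(X)\ge s+2$, then $\|Z\|=1/2$, and so $\|Y\|^2\ge\beta$. Thus, for every $\theta$,
\[
\var(X+Y)\le\max\{\var(X)-\beta/2,\ s+3\}.
\]
The constants $\beta$ and $\tau$ do not depend on the family. After $\ell$ repetitions, the variance is at most $s+3$ everywhere, and the potential has decreased by at most $\ell\tau=1$.
\end{proof}

\subsection{Local Search}

\begin{lemma}\label{lem:step}
There is a Lipschitz equivariant map $\Psi\colon\Q\to\Q$ such that every $X\in\Q$ satisfies at least one of the following:
\begin{enumerate}[label=(\roman*)]
\item $\Phi(\Psi(X))\ge\Phi(X)+C^2/2$;
\item $\var(\Psi(X))\le\var(X)+2C$, and $\reg_{ai}(\Psi(X))\le6C$ whenever $\Psi(X)_{ai}>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We move mass from entries with regret above $3C$ to entries with regret below $C$. Writing $\reg_{ai}=\reg_{ai}(X)$, define
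\begin{gather*}
\alpha_{ai}=\min\{1,(\reg_{ai}/C-3)_+\},\qquad p_{ai}=\frac{(C-\reg_{ai})_+}{\sum_j(C-\reg_{aj})_+},\\
m_a=\sum_i\alpha_{ai}X_{ai},\qquad m=\sum_am_a,\qquad Y_{ai}=\frac{C}{\max\{m,C\}}\,\bigl(m_ap_{ai}-\alpha_{ai}X_{ai}\bigr).
\end{gather*}
The denominator of $p_{ai}$ is at least $C$, because each row has an entry with zero regret. Thus $\Psi(X)=X+Y$ is a Lipschitz equivariant map into $\Q$. The total mass moved is $\min\{m,C\}$. Consequently, each column of $Y$ has $\ell_1$-norm at most $C$, these norms sum to at most $2C$, and $\ip{Y}{X}\ge-C$.

Suppose that $m>C$. Then mass $C$ is moved, and it gains at least $2C$ in utility per unit, so $\ip{Y}{WX}\ge2C^2$. The bounds on the column norms give $\ip{Y}{WY}\ge-2C^2$. Hence
\[
\Phi(X+Y)-\Phi(X)\ge\ip{Y}{WX}+\eta\ip{Y}{X}+\tfrac12\ip{Y}{WY}\ge2C^2-\eta C-C^2=C^2/2 .
\]

Suppose that $m\le C$. Then every entry with $\reg_{ai}\ge4C$ becomes zero. The entries of $WY$ have absolute value at most $C$, so each regret increases by at most $2C$. Finally, $\var(X+Y)\le\var(X)-2\ip{Y}{X}\le\var(X)+2C$.
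\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $U\in\Q$ have all entries equal to $1/k$. The constant map with value $U$ is a family, and we let $X_0$ be the result of applying Lemma~\ref{lem:round} to it. For $0\le t<T$, let $X_{t+1}$ be the result of applying that lemma to $\Psi\circ X_t$.

Let $w_1,\dots,w_T$ be orthonormal eigenvectors for the $T$ largest eigenvalues of $W$. Consider the $2T$ maps
\[
\theta\mapsto\mathbf 1^{\top}\bigl(\Psi(X_t(\theta))-U\bigr)\quad(0\le t<T),\qquad\theta\mapsto w_j^{\top}\bigl(X_T(\theta)-U\bigr)\quad(j\in[T]).
\]
They are continuous and equivariant, and they take values in $\R^k_0$. Since $N=2T(k-1)$, Fact~\ref{fact:BU} provides a common zero $\theta$. From now on, $X_t$ stands for $X_t(\theta)$.

The squares of the eigenvalues of $W$ sum to at most $n^2$. Hence all but the $T$ largest eigenvalues are at most $n/\sqrt T$. The matrix $V=X_T-U$ has columns orthogonal to $w_1,\dots,w_T$, and $\|V\|^2\le n$. Its rows sum to zero, so $\ip{U}{MV}=0$. Using $n\le T^{5/4}$, we obtain
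\[
\Phi(X_T)-\Phi(U)=\tfrac12\ip{V}{MV}\le\tfrac n2\Bigl(\frac n{\sqrt T}+\eta\Bigr)\le\bigl(\tfrac12+2\sqrt k\bigr)T^2 .
\]
If $X_0,\dots,X_{T-1}$ all satisfied case (i) of Lemma~\ref{lem:step}, we would instead have
\[
\Phi(X_T)-\Phi(U)\ge TC^2/2-(T+1)=32kT^2-T-1\ge30kT^2 .
\]
Therefore some $X_t$ with $t<T$ satisfies case (ii). Let $\widehat X=\Psi(X_t)$. All column sums of $\widehat X$ equal $n/k$, its positive entries have regret at most $6C$, and $\var(\widehat X)\le s+3+2C=O(kT)$.

Apply Fact~\ref{fact:DR} to $\widehat X$. The result $X^*$ is a balanced partition, and it places $a$ in part $i$ only if $\widehat X_{ai}>0$. Fix $a$ and $i$, and split the sum $\sum_bW_{ab}(X^*_{bi}-\widehat X_{bi})$ according to whether $\widehat X_{bi}\le1/2$. The two pieces are, up to sign, the deviations from their means of
\[
\sum_{b:\,\widehat X_{bi}\le1/2}W_{ab}X^*_{bi}\qquad\text{and}\qquad\sum_{b:\,\widehat X_{bi}>1/2}W_{ab}(1-X^*_{bi}).
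\]
Both means are at most $2\var(\widehat X)$. Take $\lambda=\ln(5kn)=O(\log n)$ and apply the union bound. With positive probability, every entry of $WX^*-W\widehat X$ has absolute value $O(\sqrt{kT\log n})$. In such an outcome, every agent has regret at most $6C+O(\sqrt{kT\log n})=O(n^{2/5}\sqrt{k\log n})$ in its own part.
\end{proof}

For proportionality, the restriction on $k$ can be removed.

\begin{corollary}\label{cor:prop}
For every $k\ge2$, every instance with binary utilities has a PROP$r$ partition with $r=O(n^{2/5}\sqrt{k\log n})$.
\end{corollary}
\begin{proof}
Write $k=p_1\cdots p_e$ as a product of primes. In round $j$, apply Theorem~\ref{thm:upper} to divide the subgraph induced by each current part into $p_j$ parts. The result is balanced, since $\lfloor\lfloor n/x\rfloor/y\rfloor=\lfloor n/(xy)\rfloor$ for positive integers $x,y$, and likewise for ceilings. An agent with utility $u$ before round $j$ has utility at least $u/p_j-r_0$ after it, where $r_0=O(n^{2/5}\sqrt{k\log n})$. Its final utility is at least $\deg(a)/k-r_0(1+\frac12+\frac14+\cdots)$.
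\end{proof}

Symmetry is what makes the potential $\Phi$ useful. A standard random-matrix argument shows that Theorem~\ref{thm:upper} is false without it.

\begin{proposition}\label{prop:asym}
For $k=2$ and every large $n$ divisible by $4$, there is an instance with utilities in $\{1,3\}$ on the complete graph that has no EF$r$ partition for some $r=\Omega(\sqrt n)$.
\end{proposition}
\begin{proof}
Let $S$ be a skew-symmetric matrix with independent uniform signs above the diagonal, and let $u_a(b)=2+S_{ab}$ for $a\ne b$. Encode partitions as vectors $x\in\{\pm1\}^A$.

Fix $x$ and a set $A'$ of $n/2$ agents, and condition on the entries of $S$ inside $A'$. The values $(Sx)_a$ for $a\in A'$ are then independent, and each is a constant plus a sum of $n/2$ independent signs. For a small absolute constant $c>0$ and large $n$, each has absolute value at most $c\sqrt n$ with probability at most $2^{-7}$. The probability that this happens for at least $n/4$ of them is at most $2^{n/2}2^{-7n/4}<2^{-n}$. Hence some $S$ satisfies $\|Sx\|_1\ge cn^{3/2}/4$ for every $x$.

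By skew-symmetry, $\sum_ax_a(Sx)_a=0$. So for every $x$, some agent $a$ has $x_a(Sx)_a\le-c\sqrt n/8$. In a balanced partition, this agent values the other part more than its own by $2-x_a(Sx)_a>c\sqrt n/8$. Removing $r+1$ agents lowers this difference by at most $3(r+1)$.
\end{proof}

\section{Tree-Like Friendship Graphs}\label{sec:trees}

Forests always admit EF1 partitions~\cite{DEIKS}. We next consider \emph{$d$-degenerate} graphs, whose vertices can be ordered so that each has at most $d$ earlier neighbors. Forests are $1$-degenerate, planar graphs are $5$-degenerate, and graphs of treewidth $d$ are $d$-degenerate. The maximum degree is not restricted.

\begin{theorem}\label{thm:sparse}
If $G$ is $d$-degenerate, then for every $k$ and all additive utilities, an EF$(17d+16)$ partition exists and can be found in polynomial time.
\end{theorem}
\begin{proof}
Let $t=d+1$ and $D=4t$. We start with a balanced version of the Beck--Fiala argument.

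\begin{claim}\label{cl:BF}
Given vectors in $[0,1]^A$ such that each agent is in the support of at most $d$ of them, we can find in polynomial time a partition with $|w(\pi_i)-w(A)/k|\le D$ for every given vector $w$ and every $i$.
\end{claim}
\begin{claimproof}
Add the all-ones vector to the list, and impose on $X\in\Q$ the equations $\sum_aw_aX_{ai}=w(A)/k$ for all $w$ and $i$. The uniform matrix satisfies them. Repeatedly compute a vertex of the current polytope and permanently fix its integral entries.

Suppose that $f>0$ entries are fractional. At most $f/2$ rows contain such entries, and each entry occurs in at most $t$ of our equations. If each remaining equation involved more than $2t$ fractional entries, there would be fewer than $f/2$ of them. Together with the row equations, they could not determine $f$ entries, and we would not be at a vertex. So some remaining equation involves at most $2t$ fractional entries, and we delete it. Its left-hand side changes by at most $2t$ afterwards.

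The process ends with an integral $X$ that violates each equation by at most $2t$. In particular, all part sizes are within $2t$ of $n/k$. Choose balanced target sizes, and move agents from parts above their target to parts below it. Each part only loses or only gains agents, at most $2t$ of them. The total error is at most $4t$.
\end{claimproof}

Fix an ordering that witnesses the degeneracy. Let $H_a$ consist of the $3kD$ later friends that $a$ values most, or of all later friends if there are fewer. Let $L_a$ consist of the remaining later friends. If $L_a\ne\emptyset$, let $\mu_a=\min_{b\in H_a}u_a(b)$. Apply Claim~\ref{cl:BF} to the indicator vectors of the sets $H_a$ and, for $L_a\neq\emptyset$, to the vectors that equal $u_a/\mu_a$ on $L_a$ and zero elsewhere. Each agent is in at most $d$ of the supports.

Consider an agent $a$ and a part $\pi_i$. Remove from $\pi_i$ the earlier friends of $a$ and the members of $H_a$. These are at most $d+4D=17d+16$ agents, and what remains has value $u_a(\pi_i\cap L_a)$. This is zero if $L_a=\emptyset$. Otherwise $|H_a|=3kD$, so $\pi(a)$ contains at least $2D$ members of $H_a$, and
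\[
u_a(\pi_i\cap L_a)\le u_a(\pi(a)\cap L_a)+2D\mu_a\le u_a(\pi(a)).\qedhere
\]
\end{proof}

A polynomial dependence on $d$ is necessary, already for two parts and graphs of treewidth $d$. Theorem~\ref{thm:lower} gives the lower bound $\Omega(d^{1/3})$ for binary utilities, and Proposition~\ref{prop:asym} gives $\Omega(d^{1/2})$ for additive utilities.

\section{Beyond Friends: Implications for Graph Bisections}\label{sec:bisect}

Let $f(n)$ be the least number such that every graph with at most $n$ vertices has a bisection in which each vertex $v$ has at least $\deg(v)/2-f(n)$ neighbors on the other side. The conjecture of Ji et al.~\cite{JMYY}, which weakens that of Bollob\'as and Scott~\cite{BS}, states that $f$ is bounded. It is false.

\begin{corollary}
We have $f(n)=\Omega(n^{1/5})$ and $f(n)=O(n^{2/5}\sqrt{\log n})$.
\end{corollary}
\begin{proof}
Fix a bisection. Let $\delta_G(v)$ be the number of neighbors of $v$ on its own side minus the number on the other side. For the complement $\overline G$, we have $\delta_G(v)+\delta_{\overline G}(v)\in\{-2,-1,0\}$. The bisection is PROP$r$ for $G$ exactly when $\delta_G(v)\ge-2r$ for all $v$. The requirement in the definition of $f$, applied to $\overline G$, is that $\delta_{\overline G}(v)\le2f(n)$ for all $v$. Both bounds now follow from Theorems~\ref{thm:lower} and~\ref{thm:upper} with $k=2$.
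\end{proof}

\section{Conclusion}

For two parts and binary utilities, the unavoidable envy grows polynomially with the number of agents, but more slowly than the $\sqrt n$ given by discrepancy theory. The main remaining question is the correct exponent, which we have placed between $1/5$ and $2/5$.

Two other questions concern Theorem~\ref{thm:upper}. Its proof is topological and gives no efficient algorithm. Can envy $O(n^{1/2-\varepsilon})$ be reached in polynomial time? It also requires $k$ to be a prime power. Can such a bound on envy be proved for six parts?

\end{document}
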